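# Marking the equivalences of a complicial set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a simplicial set which admits a complicial stratification admits a greatest one. This stratification is saturated, and its thin simplices are those whose top cell is a coinductive equivalence. No bound on the dimension is assumed. Hence the weak $\omega$-categories of Street and Verity can be defined as simplicial sets with a property, and Loubaton's theorem on nerves of strict $\omega$-categories has a counterpart for all complicial sets. We also show that every complicial set has a smallest saturation, obtained by marking simplices without adding any.

Our starting point is Abellán's recovery of honest composites from oplax ones by a universal property. We express this property through trivial Kan fibrations, so that it can be compared across different stratifications.

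**Contents.** 1. Introduction. 2. Preliminaries. 3. The main combinatorial arguments. 4. The marking construction. 5. The greatest stratification.

## 1 Introduction

Kan complexes and quasi-categories are simplicial sets with a property. One dimension higher, a triangle has two jobs. It represents an arbitrary 2-morphism $h\Rightarrow g\circ f$, and when that 2-morphism is invertible it exhibits $h$ as a composite. Street [Str87] and Verity [Ver08] separate the two jobs by equipping a simplicial set with a *stratification*, a set of *thin* simplices. A *complicial set* is a stratified simplicial set in which horns with enough thin faces can be filled.

Thin simplices behave like equivalences, but an equivalence need not be thin. Three questions arise.

- If we mark the remaining equivalences, more horns are required to have fillers. Do these fillers exist?
- Equivalences are defined using composites, hence using thin simplices. Do they depend on the stratification?
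- Is being a weak $\omega$-category a property of a simplicial set?

We answer these questions for arbitrary complicial sets. In detail:

1. We show that marking all equivalences gives a complicial set, and that the result depends only on the simplicial set (Theorem 1).
2. We characterise equivalence of the resulting objects in terms of unmarked simplicial sets (Corollary 1).
3. We construct the smallest saturation of a complicial set (Theorem 2).

### 1.1 Street's problem

The need for a stratification has long been regarded as the main defect of Street's definition; see [Lei04, §10.2]. Street [Str03] later proposed a definition in which a weak $\omega$-category is a simplicial set with properties. For such a programme to account for all complicial sets, each of them must carry a canonical stratification determined by its simplicial set. We study this problem for Verity's axioms.

In low dimensions, descriptions without markings are due to Joyal for $(\infty,1)$-categories [Joy02], Duskin for bicategories [Dus02] and Lurie for $(\infty,2)$-categories [Ker]. Verity treats the equivalences of dimension one in a complicial set [Ver08, §4]. Riehl remarks that the simplicial set determines the equivalences when all simplices above some dimension are thin [Rie18, §1.5].

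The closest result in unbounded dimension is due to Loubaton [Lou21]: the Street nerve of a *strict* $\omega$-category, marked by its weakly invertible cells, is a saturated complicial set. Henry and Loubaton extend this to marked strict $\omega$-categories [HL25]. Both proofs solve equations in a strict $\omega$-category. Our main theorem, proved as Theorems 5.1 and 5.2, assumes neither strictness nor saturation.

**Theorem 1.** *Let $(X,T)$ be a complicial set. The simplices whose top cell is a coinductive equivalence form a saturated complicial stratification $\widehat T$. Every complicial stratification of $X$ is contained in $\widehat T$.*

Thus a simplicial set admits a complicial stratification exactly when the union of all its complicial stratifications is one. Equivalences between these objects can also be recognised without markings (Corollary 5.3).

**Corollary 1.** *The complicial sets $(X,\widehat T)$ and $(X',\widehat T')$ are weakly equivalent if and only if the simplicial sets $X$ and $X'$ are joined by a span of trivial Kan fibrations.*

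The same method produces a saturation at the other extreme (Corollary 4.8). The two can differ (Remark 5.4).

**Theorem 2.** *Every complicial stratification $T$ is contained in a smallest saturated complicial stratification $T^{\mathrm{sat}}$. The inclusion $(X,T)\to(X,T^{\mathrm{sat}})$ is a fibrant replacement in the model structure for saturated complicial sets.*

### 1.2 Oplax functors and the nucleus

Abellán [Abe23] replaces an $(\infty,2)$-category by an *enhanced Segal object*, whose $k$-simplices are all oplax normalised functors out of $[k]$. Morphisms of enhanced Segal objects correspond to oplax normalised functors. The honest simplices form the *nucleus*, which is recovered as the image of a right adjoint to the Segal map. In particular, a thin triangle is universal among the triangles with the same two short edges.

For a complicial set, the analogue of enhancement is to forget the stratification. We cannot then speak of adjoints, because the category of triangles itself depends on the stratification. Instead we state universality as a span of trivial Kan fibrations (Lemma 3.4). Two stratifications give two universal triangles, and hence an edge comparing them. The usual proof that universal objects are unique then becomes a coinductive argument (Proposition 3.7).

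We borrow this idea from [Abe23], but use none of its theorems. Lemma 3.1 plays a role similar to that of its path extensions.

### 1.3 Sets supported at infinity

It remains to fill the new horns. Inverting a coinductive equivalence amounts to inverting cells of arbitrarily high dimension, so it creates no new cells. This mechanism is related to the coinductive localisations studied by Ozornova–Rovelli–Walde [ORW26a] and Gepner–Heine [GH26].

The comparison with $(\infty,\infty)$-categories that we cite concerns saturated complicial sets. We overcome this restriction by showing that every complicial set receives a trivial Kan fibration from a saturated one (Proposition 4.1).

### 1.4 Organization of the paper

Section 2 fixes definitions and states the two theorems that we use without proof. Section 3 contains the horn-filling arguments. Section 4 gives a general method for enlarging a complicial stratification and proves Theorem 2. Section 5 proves Theorem 1 and its corollary.

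## 2 Preliminaries

### 2.1 Complicial sets

**Definition 2.1.** A *stratification* of a simplicial set $X$ is a set $T$ of simplices of positive dimension, called *thin*, which contains all degenerate simplices. A map is *stratified* if it preserves thin simplices.

A $k$-simplex, or a horn $\Lambda^k_i\to X$, is *$i$-admissible* if all its faces containing the vertices $\{i-1,i,i+1\}\cap[k]$ are thin. Here a simplex counts as a face of itself. We call $T$ *complicial* if the following hold.

- **(C1)** Every $i$-admissible horn $\Lambda^k_i\to X$ with $k\ge1$ extends to an $i$-admissible simplex.
- **(C2)** Let $\rho$ be $i$-admissible of dimension at least $2$. If $d_{i-1}\rho$ and $d_{i+1}\rho$ are thin (those that exist), then so is $d_i\rho$.

A stratified map *lifts horns* if every admissible filler of the image of an admissible horn lifts to an admissible filler of that horn.

**Notation.** We write $(f,g;h)$ for a triangle with $d_2=f$, $d_0=g$ and $d_1=h$.

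**Definition 2.2.** Let $X$ be stratified and let $z$ be a vertex.

1. The *slice* $X_{/z}$ has as $m$-simplices the $(m+1)$-simplices with last vertex $z$. Such a simplex is thin if it and its last face are thin in $X$. The slice $X_{x/}$ is dual.
2. The *hom* $X(x,z)$ is the fibre of $X_{/z}\to X$ over $x$.
3. For an edge $f\colon x\to y$, the *cograph* is $Y=\Delta^1\times_XX_{/z}$, where only the degenerate simplices of $\Delta^1$ are thin. Its fibres are $Y_0=X(x,z)$ and $Y_1=X(y,z)$. A triangle $(f,g;h)$ with last vertex $z$ is an edge $h\to g$ of $Y$.

The underlying simplicial sets of these constructions do not depend on the stratification. A stratified map induces stratified maps on all of them, which we denote by the same letter.

An *iterated slice* is obtained from $X$ by taking finitely many slices on either side, possibly none. An $m$-simplex of an iterated slice is a simplex of $X$ with $m+1$ distinguished consecutive vertices. Its faces containing all the distinguished vertices are its *components*. They have dimension at least $m$, and the simplex is thin exactly when all its components are.

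A *cell of level $l\ge0$* is an edge of an $l$-fold iterated hom. It is an $(l+1)$-simplex of $X$, and it is thin in that hom exactly when it is thin in $X$.

**Lemma 2.3.** *If $X$ is complicial, so are its slices, homs and cographs. If a map of complicial sets lifts horns, so do the induced maps on homs.*

*Proof.* An admissible horn $\Lambda^m_i\to X_{/z}$, together with an admissible filler of its projection, is an admissible horn $\Lambda^{m+1}_i\to X$. Hence $X_{/z}\to X$ lifts horns, and (C1) holds in the slice. Condition (C2) follows by applying (C2) in $X$ to a simplex and to its last face. The other slice is dual.

Homs and cographs are pullbacks of $X_{/z}\to X$ along maps from the complicial sets $\Delta^0$ and $\Delta^1$, so they are complicial. The same translation of horns proves the last assertion. ∎

**Definition 2.4.** A complicial set is *saturated* if the following holds in every iterated slice. Whenever the edges $02$ and $13$ of a 3-simplex and all its faces of dimension at least $2$ are thin, all its edges are thin.

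This is the saturation condition of [Rie18], written in terms of slices.

**Lemma 2.5.** *Let $H$ be a complicial set.*

1. *For a thin edge $u$ there are an edge $v$ and thin triangles $(u,v;\mathrm{id})$ and $(v,u;\mathrm{id})$.*
2. *If two edges $x\to z$ are joined by a thin edge of $H(x,z)$, then one is thin exactly when the other is.*
3. *Suppose that $H$ is an iterated hom of an iterated slice of a saturated complicial set. If the triangles $(u,v;w)$, $(v,u;w')$ and the edges $w,w'$ are thin, then $u$ is thin.*

*Proof.* (1) Fill a horn $\Lambda^2_0$ to obtain $(u,v;\mathrm{id})$. Then fill the horn $\Lambda^3_0$ with $d_3=(u,v;\mathrm{id})$, $d_2=s_1u$ and $d_1=s_0u$. Its missing face $(v,u;\mathrm{id})$ is thin by (C2).

(2) A thin triangle whose first edge is degenerate is both $0$- and $1$-admissible. Apply (C2).

(3) Choose a thin triangle $(u,w';e)$. The three triangles form an admissible horn $\Lambda^3_1$, and by (C2) its filler satisfies the hypothesis of Definition 2.4. Since $H$ is a simplicial subset of an iterated slice with the induced stratification, $u$ is thin. ∎

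**Remark 2.6.** A *trivial Kan fibration* is a map of simplicial sets with the right lifting property against all $\partial\Delta^k\to\Delta^k$. This notion ignores stratifications. A trivial Kan fibration induces trivial Kan fibrations on slices and homs. The preimage under it of a complicial stratification is complicial, and the preimage of a saturated one is saturated.

**Definition 2.7.** A set $E$ of cells of a complicial set is *reversible* if the following holds. For each $u\in E$, an edge of the iterated hom $H$, there are an edge $v$ and thin triangles $(u,v;w)$ and $(v,u;w')$ in $H$ such that $w$ and $w'$ are joined to identities, in the homs of $H$, by finite zigzags of cells of $E$.

A *coinductive equivalence* is a cell belonging to some reversible set.

### 2.2 The homotopy theory

Put $\Sigma A=(A\star\Delta^0)\sqcup_A\Delta^0$, $G_k=\Sigma^k\Delta^0$ and $\partial G_k=\Sigma^k\varnothing$. The extensions to $G_k$ of a map $\partial G_k\to X$ are the vertices of a $k$-fold iterated hom. For $k\ge1$, maps $G_k\to X$ are therefore the cells of level $k-1$. We give $G_k$ the minimal stratification, and obtain $G_k^t$ by marking its top simplex.

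Let $\mathrm{Cat}_{(\infty,\infty)}$ be the limit of the $\infty$-categories $\mathrm{Cat}_{(\infty,n)}$ along the core functors. Let $\mathbb D_k$ be the free-living $k$-morphism.

**Theorem 2.8.**

1. ([Ver08], [Rie18], [OR20]) *Stratified simplicial sets carry a model structure whose cofibrations are the monomorphisms and whose fibrant objects are the saturated complicial sets. Its fibrations lift horns.*
2. ([Lou22]; see [OR23] for suspensions and [ORW26b] for the limit.) *This model structure presents $\mathrm{Cat}_{(\infty,\infty)}$. The map $\partial G_k\to G_k$ presents $\partial\mathbb D_k\to\mathbb D_k$, and $G_k\to G_k^t$ presents the collapse $\mathbb D_k\to\mathbb D_{k-1}$.*

Call a functor *$0$-surjective* if it is essentially surjective. For $N\geq1$, call it *$N$-surjective* if it is essentially surjective and $(N-1)$-surjective on all homs. Equivalently, every lifting problem against $\partial\mathbb D_k\to\mathbb D_k$ with $k\le N$ has a solution. Call it *$\infty$-surjective* if this holds for all $N$. The collapse $\mathbb D_k\to\mathbb D_{k-1}$ is $(k-1)$-surjective.

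**Theorem 2.9** ([LMRSW24, Appendix B]; see also [Lou25])**.** *For each finite $N$, the $N$-surjective functors form the left class of a factorisation system on $\mathrm{Cat}_{(\infty,\infty)}$. In particular they are closed under composition, coproducts and pushouts.*

The result in [LMRSW24] concerns a presentably monoidal $\infty$-category $\mathcal V$ with a factorisation system whose left class is closed under tensor products. It says that the essentially surjective $\mathcal V$-functors which lie in this class on homs again form a left class. Theorem 2.9 follows by induction on $N$, starting from the class of all maps and using $\mathrm{Cat}(\mathrm{Cat}_{(\infty,\infty)})\simeq\mathrm{Cat}_{(\infty,\infty)}$.

**Lemma 2.10.** *Let $V,V'\supseteq T$ be stratifications of $X$. Suppose that a stratified map from $(X,T)$ to a saturated complicial set makes $V$ thin exactly when it makes $V'$ thin. Then $(X,V)\to(X,V\cup V')\leftarrow(X,V')$ are weak equivalences.*

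*Proof.* Both maps are cofibrations, and every map to a fibrant object extends uniquely along them. Hence they have the left lifting property against all fibrations between fibrant objects. In any model category such a cofibration is a weak equivalence. ∎

## 3 The main combinatorial arguments

This section uses only (C1), (C2) and Definition 2.4.

### 3.1 Pushing a simplex into a hom

**Lemma 3.1.** *Let $\sigma$ be a $k$-simplex of a complicial set and let $1\le j\le k-1$. Suppose that $\beta=d_k\sigma$ factors through the surjection $[k-1]\to[j]$ collapsing $\{j,\dots,k-1\}$. Then there is a $(k+1)$-simplex $\rho$ such that*

- *(a) $d_j\rho=\sigma$ and $d_{k+1}\rho=s_{j-1}\beta$;*
- *(b) every face of $\rho$ containing $\{j,j+1,k+1\}$ is thin.*

*Any $\rho$ satisfying (a) and (b) is $j$-admissible and $(j+1)$-admissible. The simplex $\tau=d_{j+1}\rho$ has last face $s_{j-1}d_j\beta$, and $\tau$ is thin exactly when $\sigma$ is.*

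*Proof.* The faces not prescribed by (a) are those containing $j$ and $k+1$. They come in pairs $A$ and $A\setminus\{j+1\}$, where $A\supseteq\{j,j+1,k+1\}$. We construct these pairs in order of increasing $|A|$, by filling the horn of $A$ at the vertex $j+1$.

Let $a$ be the successor of $j+1$ in $A$. A proper face of $A$ containing $\{j,j+1,a\}$ is thin by induction if it contains $k+1$. Otherwise it lies in $s_{j-1}\beta$ and is degenerate, since the vertices $j+1$ and $a$ are collapsed there. So the horn is admissible, and we obtain $\rho$.

The same dichotomy shows that (a) and (b) imply $(j+1)$-admissibility. They also imply $j$-admissibility, because $j-1$ and $j$ are collapsed in $s_{j-1}\beta$. The faces $d_{j-1}\rho$ and $d_{j+2}\rho$ are thin by (b) or by degeneracy. Applying (C2) at $j$ and at $j+1$ shows that $\sigma$ is thin exactly when $\tau$ is. The formula for the last face is a simplicial identity. ∎

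Call the passage from $\sigma$ to $\tau$ a *move*. Write $\beta_t=\beta\circ\min(-,t)$. The moves with $j=t,t+1,\dots,k-1$, performed in this order, turn a simplex with last face $\beta_t$ into one with last face $\beta_{t-1}$. Since $\beta_{k-1}=\beta$ and $\beta_0$ is constant, finitely many moves turn any $k$-simplex into a $(k-1)$-simplex of a hom.

**Proposition 3.2.** *For each $k$-simplex $\sigma$ of a complicial set, with $k\ge1$, there is a cell of level $k-1$ with the following property. A stratified map to a complicial set makes this cell thin exactly when it makes $\sigma$ thin.*

*Proof.* Move $\sigma$ into a hom, and repeat inside that hom until an edge is reached. Stratified maps preserve conditions (a) and (b), so Lemma 3.1 applies to the image of each move. ∎

We call any cell obtained in this way a *top cell* of $\sigma$.

**Proposition 3.3.** *Let $q\colon W\to B$ be a map of complicial sets that lifts horns. If $q$ and all the induced maps on iterated homs are surjective on vertices, then $q$ is a trivial Kan fibration.*

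*Proof.* We prove the lifting property against $\partial\Delta^k\to\Delta^k$ by induction on $k$, for all such $q$ at once. The case $k=0$ is assumed. Let $b\colon\partial\Delta^k\to W$ lie over $\sigma$. If the last face of $b$ is constant, this is a lifting problem of dimension $k-1$ for a map on homs, and we are done by Lemma 2.3 and induction.

Otherwise we induct on the number of moves needed to make the last face constant. Construct in $B$ the simplex $\rho$ for the next move. Its faces in $\partial(d_j\rho)$ and in $d_{k+1}\rho$ have lifts determined by $b$. For $A\ne[k+1]$, lift the horn fillings in the proof of Lemma 3.1 one after another. This lifts every face of $\rho$ except $\sigma$, $\tau$ and $\rho$ itself.

In particular the boundary of $\tau$ is lifted, and by induction so is $\tau$. We now have a $j$-admissible horn $\Lambda^{k+1}_j\to W$ over $\rho$. The $j$-th face of a lift of $\rho$ solves the original problem. ∎

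### 3.2 Thin triangles are universal

Let $\sigma=(f,g;h)$ be a thin triangle of a complicial set $X$, regarded as an edge $h\to g$ of the cograph $Y$. Fix a vertex $a$ of $Y_0$. Define a simplicial set $M(a,\sigma)$ whose $m$-simplices are the $(m+2)$-simplices of $Y$ such that

- the first $m+1$ vertices span the constant simplex at $a$;
- the last edge is $\sigma$;
- every face strictly containing the last edge is thin.

Its vertices are the thin triangles $(u,\sigma;e)$ of $Y$ starting at $a$.

**Lemma 3.4.** *Deleting the last or the penultimate vertex gives trivial Kan fibrations*
$$Y_0(a,h)\longleftarrow M(a,\sigma)\longrightarrow Y(a,g).$$

*Proof.* A lifting problem against $\partial\Delta^m\to\Delta^m$ for the left map is an admissible horn $\Lambda^{m+2}_{m+1}\to Y$. A thin filler solves it.

A lifting problem for the right map is a horn $\Lambda^{m+2}_{m+2}\to Y$. Together with the appropriate degeneracy of $f$ as last face, it is a horn $\Lambda^{m+3}_{m+2}\to X$. The face spanned by $\{m+1,m+2,m+3\}$ is $\sigma$, and the larger faces of the horn containing it are thin by the definition of $M(a,\sigma)$. So this horn is admissible, and a thin filler solves the problem. ∎

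**Definition 3.5.** Let $T_1,T_2$ be complicial stratifications of $X$. Let $\sigma_1=(f,g;h_1)\in T_1$ and $\sigma_2=(f,g;h_2)\in T_2$. By Lemma 3.4 there is a $T_1$-thin triangle $(u,\sigma_1;\sigma_2)$ in $Y$. We call any such edge $u\colon h_2\to h_1$ of $X(x,z)$ a *comparison edge* for $(T_1,T_2)$.

An edge of a simplicial set $H$ is *latent* if there are trivial Kan fibrations $H\leftarrow P\to X(x,z)$, for some $X$, and an edge of $P$ which maps both to it and to a comparison edge.

Latency depends only on the simplicial set $H$. Composing and pulling back spans shows that trivial Kan fibrations preserve and reflect latent edges.

**Remark 3.6.** The triangle $(u,\sigma_1;\sigma_2)$ is a 3-simplex of $X$ with faces $d_0=\sigma_1$, $d_1=\sigma_2$, $d_2=u$ and $d_3=s_0f$. For $T_1$ it is both $1$- and $2$-admissible. By (C2), a stratified map from $(X,T_1)$ to a complicial set makes $u$ thin exactly when it makes $\sigma_2$ thin.

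**Proposition 3.7.** *In every complicial set the latent cells form a reversible set.*

*Proof.* Iterated homs are complicial, so it suffices to treat a latent edge of a complicial set $(H,T)$.

*Step 1.* Let $u\colon h_2\to h_1$ be a comparison edge, as in Definition 3.5. Exchanging the two stratifications gives an edge $v\colon h_1\to h_2$ and a $T_2$-thin triangle $(v,\sigma_2;\sigma_1)$ in $Y$.

Choose $T_1$-thin triangles $(v,u;w)$ in $Y_0$ and $(v,\sigma_2;e)$ in $Y$. Together with $(u,\sigma_1;\sigma_2)$ they form an admissible horn $\Lambda^3_1$. Its filler yields a triangle $(w,\sigma_1;e)$, which is $T_1$-thin by (C2).

Now $(v,\sigma_2;e)$ is $T_1$-thin and $(v,\sigma_2;\sigma_1)$ is $T_2$-thin. Definition 3.5, applied to $Y$, gives a comparison edge $\sigma_1\to e$ in $Y(h_1,g)$.

Form $M(h_1,\sigma_1)$ using $T_1$. It has vertices $s_0\sigma_1$ and $(w,\sigma_1;e)$ lying over $\sigma_1$ and $e$. By Lemma 3.4 the comparison edge lifts to an edge between them. The image of this lift in $Y_0(h_1,h_1)$ is a latent edge $\mathrm{id}\to w$.

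By symmetry there are a $T_2$-thin triangle $(u,v;w')$ and a latent edge $\mathrm{id}\to w'$.

*Step 2.* Consider a span $H\leftarrow P\to X(x,z)$ of trivial Kan fibrations, and an edge $\tilde u$ of $P$ over a comparison edge $u$. Lift the edge $v$ of Step 1 to an edge $\tilde v$ in the direction opposite to $\tilde u$. Write $\bar u,\bar v$ for their images in $H$.

Lift $(v,u;w)$ to a triangle $(\tilde v,\tilde u;\tilde w)$. It is thin for the preimage of $T_1$. The latent edge $\mathrm{id}\to w$ lifts to a latent edge $\mathrm{id}\to\tilde w$.

Next choose a $T$-thin triangle $(\bar v,\bar u;c)$ in $H$, and lift it to $(\tilde v,\tilde u;\tilde c)$. This lift is thin for the preimage of $T$. Both preimages are complicial stratifications of $P$, so there is a comparison edge $\tilde w\to\tilde c$.

Projecting to $H$, we obtain a path of two latent edges from the identity to $c$. The other composite is treated in the same way, using $T_2$. ∎

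### 3.3 Detecting a second stratification

**Proposition 3.8.** *Let $T,T'$ be complicial stratifications of $X$, and let $\varphi\colon(X,T)\to D$ be a stratified map to a saturated complicial set. Suppose that, for every iterated slice $W$ of $X$, the map $\varphi$ makes all comparison edges for $(T,T')$ in the homs of $W$ thin. Then $\varphi$ makes $T'$ thin.*

*Proof.* We show that $\varphi$ makes the $T'$-thin $k$-simplices of every iterated slice $W$ thin.

For $k=2$, compare the given triangle with a $T$-thin triangle having the same short edges, and apply Remark 3.6. The case $k=1$ then follows from parts (1) and (3) of Lemma 2.5.

Let $k\ge3$ and proceed by induction. Given a $T'$-thin $k$-simplex $\sigma$ of $W$, apply Lemma 3.1 to $T'$ with $j=k-1$. The hypothesis on the last face is then vacuous.

Condition (b) says that $\rho$ is a $T'$-thin triangle in the iterated slice of $W$ under the first $k-1$ vertices of $\rho$. By the case $k=2$, the simplex $\varphi\rho$ also satisfies (b).

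The simplex $\tau$ is $T'$-thin and has degenerate last face. It is therefore a $T'$-thin $(k-1)$-simplex of a slice of $W$, and $\varphi\tau$ is thin by induction. Lemma 3.1, applied to $\varphi\rho$, shows that $\varphi\sigma$ is thin. ∎

## 4 The marking construction

### 4.1 Saturated resolutions

The next construction is a simplicial version of counting generators in a free strict $\omega$-category, as in [Mét08].

**Proposition 4.1.** *For every complicial set $(X,T)$ there are a saturated complicial set $(Z,S)$ and a stratified map $p\colon Z\to X$ which is a trivial Kan fibration.*

*Proof.* Consider simplicial sets $p\colon Z\to X$ with a function $\mu$ from simplices of positive dimension to $\mathbb N$. For $\dim\sigma\ge2$ put $\delta\mu(\sigma)=\sum_l(-1)^l\mu(d_l\sigma)$. We impose three conditions:

1. Degenerate simplices have weight $0$.
2. If $\mu(\sigma)=0$ and $\dim\sigma\ge2$, then $\delta\mu(\sigma)=0$.
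3. If $\mu(\sigma)=0$, then $p\sigma\in T$.

For degenerate simplices, (2) follows from (1). Declare the simplices of weight $0$ thin. Two operations preserve these conditions.

First, we may attach a simplex along any boundary in $Z$ lying over a simplex of $X$. If its dimension is positive, give it weight $1$.

Second, given an admissible horn $\Lambda^k_i\to Z$ with $k\ge2$, choose an admissible filler of its image in $X$ and attach a simplex $\rho$ over it. Set
$$\mu(\rho)=0,\qquad \mu(d_i\rho)=\mu(d_{i-1}\rho)+\mu(d_{i+1}\rho),\tag{$*$}$$
omitting terms that do not exist. All other faces of codimension one have weight $0$, so $\delta\mu(\rho)=0$.

Suppose that $\mu(d_i\rho)=0$. Then all faces of codimension one have weight $0$. Condition (3) for $d_i\rho$ follows from (C2) in $X$. If $k\ge3$, condition (2) for $d_i\rho$ follows from $\delta\delta\mu(\rho)=0$ and condition (2) for the other faces.

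Start from the empty set, perform all possible operations, and repeat countably many times. The union maps to $X$ by a trivial Kan fibration. It satisfies (C1), since horns of dimension $1$ have degenerate fillers.

By (2), equation $(*)$ holds for every $i$-admissible simplex of dimension at least $2$. This gives (C2). Apply $(*)$ to each component of a thin triangle $(f,g;h)$ in an iterated slice. Since weights are non-negative, $h$ is thin exactly when both $f$ and $g$ are. Applied to the faces $012$, $123$ and $013$ of a 3-simplex, this gives saturation. ∎

### 4.2 Sets supported at infinity

**Definition 4.2.** Let $(X,T)$ be complicial. A set $U$ of simplices of positive dimension is *supported at infinity* if the following holds for every $N$. Any stratified map from $(X,T)$ to a saturated complicial set that makes the elements of $U$ of dimension greater than $N$ thin makes all of $U$ thin.

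Unions of such sets are again supported at infinity.

**Lemma 4.3.** *Let $E$ be a reversible set of cells of an iterated slice of $X$. Then the components of the cells of $E$ form a set supported at infinity.*

*Proof.* Suppose that $\varphi$ makes the components of dimension greater than $N$ thin. Then it makes the cells of $E$ of level at least $N$ thin.

We descend on the level. Suppose that the cells of level $l+1$ become thin, and let $u\in E$ have level $l$. In the notation of Definition 2.7, the edges $\varphi w$ and $\varphi w'$ are thin by Lemma 2.5(2). Hence $\varphi u$ is thin by Lemma 2.5(3). ∎

**Lemma 4.4.** *If $T\subseteq T'$ are complicial stratifications of $X$, then $T'$ is supported at infinity in $(X,T)$.*

*Proof.* Let $W$ be an iterated slice, and let $E_W$ be its set of $T'$-thin cells. By Remark 3.6, comparison edges for $(T,T')$ are $T'$-thin.

For $u\in E_W$, take $v$ as in Lemma 2.5(1) for $T'$. Each of the two $T$-composites of $u$ and $v$ is joined to the identity by a comparison edge. So $E_W$ is reversible for $T$.

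Its components lie in $T'$. By Lemma 4.3, a map to a saturated complicial set that makes $T'$ thin in large dimensions makes every $E_W$ thin. By Proposition 3.8 it makes $T'$ thin. ∎

**Lemma 4.5.** *If $U$ is supported at infinity in the complicial set $(X,T)$, then $(X,T)\to(X,T\cup U)$ presents an $\infty$-surjective functor.*

*Proof.* Fix $N$. Choose a top cell for each element of $U$ of dimension greater than $N$, and let $\Gamma$ be the set of these cells. By Proposition 3.2 and Definition 4.2, a map to a saturated complicial set makes $U$ thin exactly when it makes $\Gamma$ thin. By Lemma 2.10 we may replace $U$ by $\Gamma$.

The map $(X,T)\to(X,T\cup\Gamma)$ is a pushout of a coproduct of maps $G_k\to G_k^t$ with $k>N$. It is a homotopy pushout, since these maps are cofibrations and all objects are cofibrant. By Theorems 2.8 and 2.9 it presents an $N$-surjective functor. ∎

**Lemma 4.6.** *Let $\varphi\colon Z\to D$ be a map of saturated complicial sets presenting an $\infty$-surjective functor. Then the preimage $V$ of the thin simplices of $D$ is a saturated complicial stratification of $Z$.*

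*Proof.* Choose a path object $D^I$ and form $Z'=Z\times_DD^I$. We obtain a trivial fibration $r\colon Z'\to Z$ with a section $e$, and a fibration $q\colon Z'\to D$ with $qe=\varphi$.

The map $q$ is a fibration between fibrant objects and presents an $\infty$-surjective functor. Hence it has the strict right lifting property against every $\partial G_k\to G_k$. By Proposition 3.3 it is a trivial Kan fibration. So the preimage $V'$ under $q$ of the thin simplices is saturated complicial.

Both projections $D^I\to D$ are trivial fibrations of stratified sets, so they preserve and reflect thinness. It follows that $V'=r^{-1}V$. Thus $(Z,V)$ is a retract of $(Z',V')$, and it is saturated complicial. ∎

**Theorem 4.7.** *Let $(X,T)$ be a complicial set and let $U$ be supported at infinity. Let $j\colon(X,T\cup U)\to D$ be a trivial cofibration to a fibrant object. Then the simplices that $j$ makes thin form a saturated complicial stratification of $X$ containing $T\cup U$.*

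*Proof.* Take $p\colon(Z,S)\to(X,T)$ as in Proposition 4.1. The map $jp$ is the composite
$$(Z,S)\longrightarrow(Z,p^{-1}T)\longrightarrow(X,T)\longrightarrow(X,T\cup U)\longrightarrow D.$$
The first map presents an $\infty$-surjective functor by Lemmas 4.4 and 4.5. The third does so by Lemma 4.5. The second is a trivial fibration of stratified sets, and the fourth is a weak equivalence.

Lemma 4.6 therefore applies to $jp$. A simplicial section of $p$ exhibits $X$, with the stratification pulled back along $j$, as a retract of $Z$ with the stratification pulled back along $jp$. ∎

**Corollary 4.8.** *Every complicial stratification $T$ of $X$ lies in a smallest saturated complicial stratification $T^{\mathrm{sat}}$, and $(X,T)\to(X,T^{\mathrm{sat}})$ is a weak equivalence.*

*Proof.* Let $T^{\mathrm{sat}}$ be given by Theorem 4.7 with $U=\varnothing$. Every stratified map from $(X,T)$ to a fibrant object extends along $j$, and so makes $T^{\mathrm{sat}}$ thin. This proves minimality. Lemma 2.10 gives the last assertion. ∎

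## 5 The greatest stratification

**Theorem 5.1.** *A simplicial set $X$ which admits a complicial stratification admits a greatest one, denoted $\widehat T$. This stratification is saturated, and all latent cells of iterated slices of $X$ are thin for it.*

*Proof.* Fix a complicial stratification $T$. Let $U$ consist of the components of all latent cells of all iterated slices of $X$. By Proposition 3.7 and Lemma 4.3, it is supported at infinity. Theorem 4.7 gives a saturated complicial stratification $\widehat T\supseteq T\cup U$.

Let $T'$ be any complicial stratification. Comparison edges are latent, so the identity $(X,T)\to(X,\widehat T)$ satisfies the hypothesis of Proposition 3.8. Hence $T'\subseteq\widehat T$. ∎

**Theorem 5.2.** *Let $T$ be any complicial stratification of $X$. A simplex of positive dimension belongs to $\widehat T$ if and only if one, or equivalently each, of its top cells in $(X,T)$ is a coinductive equivalence of $(X,T)$.*

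*Proof.* Apply Proposition 3.2 to the identity $(X,T)\to(X,\widehat T)$. This reduces the claim to cells.

A reversible set is supported at infinity by Lemma 4.3. By Theorem 4.7 it lies in a complicial stratification, and hence in $\widehat T$.

Conversely, we show that the $\widehat T$-thin cells form a reversible set for $T$. Given such a cell $u$, take $v$ as in Lemma 2.5(1) for $\widehat T$. Each of the two $T$-composites of $u$ and $v$ is joined to the identity by a comparison edge. That edge is latent, and so it is $\widehat T$-thin by Theorem 5.1. ∎

Theorems 5.1 and 5.2 together prove Theorem 1.

**Corollary 5.3.** *Let $p\colon P\to X$ be a trivial Kan fibration. Then $P$ admits a complicial stratification if and only if $X$ does, and in that case $\widehat T_P=p^{-1}\widehat T_X$.*

*Consequently, $(X,\widehat T_X)$ and $(X',\widehat T_{X'})$ are weakly equivalent exactly when $X$ and $X'$ are joined by a span of trivial Kan fibrations.*

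*Proof.* Suppose that $X$ admits a complicial stratification. Then $p^{-1}\widehat T_X$ is complicial. The map $p$ sends latent cells of iterated slices to latent cells, and these are thin by Theorem 5.1. Proposition 3.8, with $\varphi=p$, shows that every complicial stratification of $P$ lies in $p^{-1}\widehat T_X$.

Suppose instead that $P$ admits one. Apply the previous paragraph to the two projections $P\times_XP\to P$. It shows that membership in $\widehat T_P$ depends only on the image in $X$. So $\widehat T_P$ is the preimage of a stratification of $X$. A section of $p$ exhibits $X$, with this stratification, as a retract of $(P,\widehat T_P)$. Hence it is complicial.

For the last assertion, a span of trivial Kan fibrations becomes a span of trivial fibrations of stratified sets once every term carries its greatest stratification. Conversely, weakly equivalent objects that are fibrant and cofibrant are joined by a span of trivial fibrations, by the path object factorisation. ∎

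**Remark 5.4.** Saturation alone does not determine the stratification. Apply Proposition 4.1 to $\Delta^0$. The resulting $Z$ is a contractible Kan complex, and its saturated complicial stratification $S$ omits every edge of weight $1$. Thus $S^{\mathrm{sat}}=S$, whereas the greatest stratification of $Z$ contains all simplices of positive dimension.
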